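\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\title{Three Is the Only Missing Chromatic Number\\ of Finite $(0,2)$-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $(0,\lambda)$-graph, any two distinct vertices share either no neighbours or exactly $\lambda$.  Answering a question of Payan, Williamson recently showed that three is not the chromatic number of any finite $(0,2)$-graph.

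We determine the chromatic numbers of finite $(0,2)$-graphs completely: they are all the positive integers except three.  We also widen the exclusion.  For every $\lambda\ge2$, a finite non-bipartite $(0,\lambda)$-graph has circular chromatic number at least four.  For $\lambda=2$ the value four is attained and is a limit of larger values, and every rational number that is at least $32$ occurs.
\end{abstract}

\section{Background and statement}

Graphs are finite and simple throughout.  We write $N(v)$ for the set of neighbours of $v$, and $G\to H$ if there is a homomorphism from $G$ to $H$.

\begin{definition}
A \emph{$(0,\lambda)$-graph} \cite{Mulder} is a graph in which $|N(x)\cap N(y)|\in\{0,\lambda\}$ whenever $x\ne y$.  A \emph{cubelike graph} is a Cayley graph $\Cay(V,S)$, where $V$ is a finite vector space over $\F_2$ and $S\subseteq V\setminus\{0\}$.
\end{definition}

Payan \cite{Payan} showed that cubelike graphs are never three-chromatic, and raised the corresponding question for finite $(0,2)$-graphs.  Williamson \cite{Williamson} settled it by proving that such a graph is bipartite as soon as it is three-colourable.  Examples with chromatic numbers $2$, $4$ and $5$ were already known \cite{OPG}.  Our main result is that there is no second exception.

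\begin{theorem}\label{thm:main}
Let $k$ be a positive integer.  A finite $(0,2)$-graph with chromatic number $k$ exists if and only if $k\ne3$.
\end{theorem}

We prove both directions for a finer invariant.  For real $r\ge2$, a \emph{circular $r$-colouring} of $G$ is a map $c:V(G)\to\R/r\Z$ that sends adjacent vertices to points at distance at least $1$.  For a graph with an edge, the \emph{circular chromatic number} $\chi_c(G)$ is the least $r$ for which such a map exists.

\begin{theorem}\label{thm:circular}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\lambda\ge2$.  Every finite $(0,\lambda)$-graph with circular chromatic number less than $4$ is bipartite.
\item Let $r$ be an integer that is at least $4$, a number of the form $4+2/n$ with $n$ a positive integer, or a rational number that is at least $32$.  For every $g$ there is a finite connected $(0,2)$-graph $G$ with $\chi_c(G)=r$ and with no odd cycle of length at most $g$.
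\end{enumerate}
\end{theorem}

Part (a) contains Williamson's theorem, and its proof is a short extension of his least-squares argument.  The passage from $4$-cycles to a colouring bound is known: Krebs and Sankar \cite{KS} used it for the chromatic number, and Enami and Matsushita \cite{EM} for the circular chromatic number, obtaining in particular the bound $4$ for non-bipartite cubelike graphs.  The main new content of this note is the construction behind part (b).

We use the following standard facts \cite{ZhuSurvey}.  The number $\chi_c(G)$ is rational, $\chi(G)=\lceil\chi_c(G)\rceil$, and $G\to H$ implies $\chi_c(G)\le\chi_c(H)$.  For $p\ge2q$, the graph $K_{p/q}$ has vertex set $\Z/p\Z$, two vertices being adjacent when their distance is at least $q$.  Its largest independent sets have size $q$, and $\chi_c(G)\le p/q$ if and only if $G\to K_{p/q}$.  Finally, if $G$ has a subgraph with $m$ vertices and no independent set of size greater than $a$, then
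\begin{equation}\label{eq:ratio}
    \chi_c(G)\ge m/a.
\end{equation}

\section{The gap between two and four}

Say that $G$ has the \emph{matching property} if for every edge $uv$ there is a bijection
\[
    b:N(u)\setminus\{v\}\to N(v)\setminus\{u\}
\]
such that $a$ is adjacent to $b(a)$ for every $a$.  Cubelike graphs have this property, with $b(a)=a+u+v$.

\begin{lemma}\label{lem:matching}
For $\lambda\ge2$, every $(0,\lambda)$-graph has the matching property.
\end{lemma}

\begin{proof}
Fix an edge $uv$.  Take disjoint copies of $N(u)\setminus\{v\}$ and $N(v)\setminus\{u\}$, and join a vertex of the first to a vertex of the second when they are adjacent in $G$.  If $a\in N(u)\setminus\{v\}$, then $a$ and $v$ have exactly $\lambda$ common neighbours, one of which is $u$.  So $a$ has degree $\lambda-1$ in this bipartite graph, and the same holds on the other side.  A regular bipartite graph of positive degree has a perfect matching.
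\end{proof}

As in \cite{Williamson}, an \emph{edge-label} is a real function $\alpha$ on ordered pairs of adjacent vertices with $\alpha(y,x)=-\alpha(x,y)$, and a \emph{gradient} is an edge-label of the form $\dd f(x,y)=f(y)-f(x)$.  The next lemma is proved there for triangle-free $(0,2)$-graphs, and we follow that proof.

\begin{lemma}\label{lem:gradient}
In a graph with the matching property, an edge-label that sums to zero around every $4$-cycle is a gradient.
\end{lemma}

\begin{proof}
Subtract from the label its orthogonal projection onto the space of gradients, and call the result $\omega$.  Then $\omega$ still sums to zero around every $4$-cycle.  It is orthogonal to the gradient of the indicator function of each vertex $x$, so
\begin{equation}\label{eq:balanced}
    \sum_{y\in N(x)}\omega(x,y)=0.
\end{equation}
Choose adjacent $u,v$ with $\omega(u,v)=W:=\max|\omega|$, and put $m=|N(u)|-1$.  For each $a\in N(u)\setminus\{v\}$ the vertices $a,u,v,b(a)$ form a $4$-cycle, whence
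\[
    \omega(a,b(a))=\omega(a,u)+W+\omega(v,b(a)).
\]
Sum over $a$.  By \eqref{eq:balanced} at $u$ and at $v$, the first and last terms on the right each contribute $W$.  The left side contributes at most $mW$.  Thus $mW\ge(m+2)W$, and $\omega=0$.
\end{proof}

\begin{corollary}\label{cor:gap}
A graph with the matching property and with a circular $r$-colouring for some $r<4$ is bipartite.
\end{corollary}

\begin{proof}
Let $c$ be the colouring.  For adjacent $x,y$, represent $c(y)-c(x)$ by a number $\eta(x,y)\in[1,r-1]$, and put $\alpha(x,y)=\eta(x,y)-r/2$.  Since $\eta(y,x)=r-\eta(x,y)$, this is an edge-label, and
\[
    |\alpha|\le r/2-1<r/4.
\]
The sum of $\alpha$ around a cycle of length $\ell$ is congruent to $-\ell r/2$ modulo $r$.  For $\ell=4$ it is therefore a multiple of $r$ with absolute value less than $r$, so it is zero.  By Lemma~\ref{lem:gradient}, the sum is zero around every cycle.  Hence $\ell r/2\in r\Z$ for every cycle length $\ell$, and all cycles are even.
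\end{proof}

\section{A sparse graph with the same circular chromatic number}

The next two sections reduce Theorem~\ref{thm:circular}(b) to a problem in which common neighbours need not be counted.  The first step uses known ideas: the random graphs of Erd\H{o}s \cite{Erdos}, as applied to homomorphisms in \cite{ZhuGirth,NZ}, and Guichard's criterion \cite{Guichard}.  We include proofs of the exact statements needed.

Let $p>2q$, and let $c$ be a homomorphism from a graph to $K_{p/q}$.  An ordered pair $(x,y)$ of adjacent vertices is \emph{tight} if $c(y)=c(x)+q$.  A \emph{tight cycle} is a directed cycle made of tight pairs.

\begin{lemma}\label{lem:tight}
We have $\chi_c(G)<p/q$ if and only if some homomorphism from $G$ to $K_{p/q}$ has no tight cycle.
\end{lemma}

\begin{proof}
If $\chi_c(G)<p/q$, rescale an optimal colouring to get a map to $\R/p\Z$ under which adjacent vertices are at distance greater than $q$.  Rounding down gives a homomorphism to $K_{p/q}$.  The discarded fractional part strictly increases along each tight pair, so there is no tight cycle.

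Conversely, if there is no tight cycle, number the vertices so that the number increases along each tight pair.  To each colour add $\varepsilon$ times the number of the vertex.  For small $\varepsilon>0$, adjacent vertices are now at distance greater than $q$ in $\R/p\Z$, and rescaling gives $\chi_c(G)<p/q$.
\end{proof}

\begin{lemma}\label{lem:sparse}
Suppose that $\chi_c(Y)>2$, and let $h\ge3$ be an integer.  There is a graph $Z$ of girth greater than $h$ with $Z\to Y$ and $\chi_c(Z)=\chi_c(Y)$.
\end{lemma}

\begin{proof}
Write $\chi_c(Y)=p/q$ and $\delta=1/(2p)$.  Replace each vertex $y$ of $Y$ by a set $V_y$ of $n$ vertices.  For every edge $yy'$, include each pair between $V_y$ and $V_{y'}$ as an edge independently with probability $n^{-1+1/(2h)}$.

The expected number of cycles of length at most $h$ is $O(\sqrt n)$.  Given subsets of $V_y$ and $V_{y'}$ of size at least $\delta n$, Chernoff's bound shows that, for large $n$, they are joined by at most $n$ edges with probability at most $\exp(-\delta^2n^{1+1/(2h)}/8)$.  There are only $O(4^n)$ such pairs of subsets.  So for large $n$ some outcome has fewer than $n$ short cycles and more than $n$ edges between each such pair.  Deleting an edge from each short cycle leaves a graph $Z\to Y$ of girth greater than $h$ with the following property.
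\begin{itemize}
\item[$(*)$] If $yy'\in E(Y)$, then any two subsets of $V_y$ and $V_{y'}$ of size at least $\delta n$ are joined by an edge.
\end{itemize}

By Lemma~\ref{lem:tight}, it remains to show that every homomorphism $c$ from $Z$ to $K_{p/q}$ has a tight cycle.  For each $y$, choose a set $B_y\subseteq V_y$ of size at least $n/p=2\delta n$ on which $c$ has a constant value $f(y)$.  By $(*)$, $f$ is a homomorphism from $Y$ to $K_{p/q}$.  By Lemma~\ref{lem:tight} it has a tight cycle $y_1\cdots y_\ell$, whose indices we read modulo $\ell$.

Repeatedly delete a vertex of some $B_{y_i}$ that has no neighbour in what remains of $B_{y_{i+1}}$.  Suppose that one of the sets loses at least $\delta n$ vertices, and consider the first moment when this happens, say to $B_{y_i}$.  More than $\delta n$ vertices of $B_{y_{i+1}}$ remain, and none is adjacent to a deleted vertex of $B_{y_i}$.  This contradicts $(*)$.  The process therefore stops with all the sets nonempty.  From every remaining vertex there is a tight pair leading to another remaining vertex, so $c$ has a tight cycle.
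\end{proof}

\section{A lifting lemma for affine quotients}

If a group $\Gamma$ acts on a graph $X$ and no orbit contains an edge, the \emph{quotient} $X/\Gamma$ has the orbits as its vertices.  Two orbits are adjacent when some edge of $X$ joins them.

\begin{definition}
An \emph{affine quotient} is a graph isomorphic to such a quotient $X/\Gamma$, where $X=\Cay(V,S)$ is cubelike, $\Gamma$ is a group of automorphisms of $X$ that are affine maps of $V$, and $\gamma^2=1$ for all $\gamma\in\Gamma$.
\end{definition}

From now on, the sum of two sets is their symmetric difference, and an edge is regarded as a set of two vertices.  The next proof uses the cubelike graph generated by the edges of a graph, a construction that appears in \cite{BNT}.

\begin{lemma}\label{lem:lifting}
Let $Y$ be an affine quotient, let $g\ge4$, and let $Z\to Y$ have girth greater than $2g$.  There is a finite $(0,2)$-graph $G$, with no odd cycle of length at most $g$, such that
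\[
    Z\to G\to Y.
\]
\end{lemma}

\begin{proof}
Write $Y=X/\Gamma$ with $X=\Cay(V,S)$.  For each vertex $z$ of $Z$, choose a point $x_z\in V$ in the orbit to which $z$ is mapped.  Orient the edges of $Z$ arbitrarily, and for each oriented edge $zz'$ choose $\gamma_{zz'}\in\Gamma$ such that $x_z$ is adjacent to $\gamma_{zz'}x_{z'}$.  Let $\widetilde Z$ have vertex set $\Gamma\times V(Z)$ and edges
\[
    \{(\gamma,z),(\gamma\gamma_{zz'},z')\}.
\]
This is a covering graph of $Z$, so its girth exceeds $2g$.  The group $\Gamma$ acts freely on its vertices by left multiplication.  It also acts freely on its edges, because the ends of an edge lie over different vertices of $Z$.  The map $\xi(\gamma,z)=\gamma x_z$ is a homomorphism $\widetilde Z\to X$ that commutes with $\Gamma$.

Let $\widehat G$ be the graph whose vertices are the subsets $A\subseteq V(\widetilde Z)$ of odd size, with $A$ adjacent to $A+e$ for each edge $e$ of $\widetilde Z$.  The map
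\[
    A\longmapsto\sum_{a\in A}\xi(a)
\]
is a homomorphism $\widehat G\to X$.  It commutes with $\Gamma$, since an affine map over $\F_2$ preserves sums with an odd number of terms.  Hence no orbit of $\widehat G$ contains an edge, and $G:=\widehat G/\Gamma$ satisfies $G\to Y$.  Write $[A]$ for the orbit of $A$.  The map $z\mapsto[\{(1,z)\}]$ shows that $Z\to G$.

For a set $F$ of edges of $\widetilde Z$, let $\partial F$ be the sum of its members.  We claim that, for every vertex $A$ of $\widehat G$ and every $\gamma\in\Gamma$,
\begin{equation}\label{eq:far}
    A+\partial F=\gamma A\quad\text{and}\quad|F|\le g
    \qquad\Longrightarrow\qquad F=\varnothing.
\end{equation}
A nonempty edge set with $\partial F=\varnothing$ contains a cycle, so the claim holds for $\gamma=1$.  Suppose that $\gamma\ne1$.  The set $\partial F=A+\gamma A$ is fixed by $\gamma$, so $\partial(F+\gamma F)=\varnothing$.  As $F+\gamma F$ has at most $2g$ edges, it is empty.  Since $\gamma$ fixes no edge, we can write $F=F_0+\gamma F_0$.  Then
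\[
    \gamma(A+\partial F_0)=A+\partial F+\partial(\gamma F_0)=A+\partial F_0.
\]
The set $A+\partial F_0$ has odd size, so it cannot be invariant under an involution without fixed points.  This proves \eqref{eq:far}.

The neighbours of $[A]$ in $G$ are the orbits $[A+e]$, and by \eqref{eq:far} different edges $e$ give different neighbours.  Suppose that $[B]\ne[A]$ has a common neighbour with $[A]$.  Then $[B]=[A+e+e']$ with $e\ne e'$, and $[A+e]$ and $[A+e']$ are two common neighbours.  If $[A+f]$ is any common neighbour, then $[A+f+f']=[A+e+e']$ for some $f'\ne f$.  Applying \eqref{eq:far} to the vertex $A+e+e'$ and the edge set $\{e,e'\}+\{f,f'\}$ gives $f\in\{e,e'\}$.  Thus $G$ is a $(0,2)$-graph.

Finally, a cycle of length $\ell\le g$ in $G$ lifts to a walk in $\widehat G$ from some $A$ to some $\gamma A$.  By \eqref{eq:far}, this walk adds each edge of $\widetilde Z$ an even number of times.  So $\ell$ is even.
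\end{proof}

\begin{corollary}\label{cor:transfer}
Let $Y$ be an affine quotient with $\chi_c(Y)>2$.  For every $g$ there is a finite connected $(0,2)$-graph $G$ with $\chi_c(G)=\chi_c(Y)$ and with no odd cycle of length at most $g$.
\end{corollary}

\begin{proof}
We may assume that $g\ge4$.  Apply Lemma~\ref{lem:sparse} with $h=2g$, and then Lemma~\ref{lem:lifting}.  We obtain $\chi_c(Y)=\chi_c(Z)\le\chi_c(G)\le\chi_c(Y)$.  Now replace $G$ by a component of largest circular chromatic number.
\end{proof}

\section{The partition construction}

Let $\Cay(U,T)$ be a cubelike graph, and let $\PP_1,\dots,\PP_j$ be partitions of $U$ into affine subspaces.  Define a graph $Y(U,T;\PP_1,\dots,\PP_j)$ on $U\times\F_2^j$ by making $(u,w)$ adjacent to $(u',w')$ in the following two cases:
\begin{enumerate}[label=(\roman*)]
\item $u=u'$ and $w\ne w'$;
\item $u+u'\in T$, and $w_i\ne w'_i$ for every $i$ such that $u$ and $u'$ lie in the same part of $\PP_i$.
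\end{enumerate}
The \emph{fibre} $\{u\}\times\F_2^j$ over $u$ is a clique.  Call an edge $uu'$ of $\Cay(U,T)$ \emph{cut} if its ends lie in different parts of every $\PP_i$.  The fibres over the ends of a cut edge are completely joined.  Along any other edge of $\Cay(U,T)$, the second coordinate $w$ must change.

\begin{lemma}\label{lem:partition}
The graph $Y=Y(U,T;\PP_1,\dots,\PP_j)$ is an affine quotient.
\end{lemma}

\begin{proof}
Let $W$ be the vector space over $\F_2$ with one coordinate $z_{i,P}$ for each $i$ and each $P\in\PP_i$.  Write $P_i(u)$ for the part of $\PP_i$ containing $u$, and define a surjection
\[
    \pi:U\times W\to U\times\F_2^j,\qquad
    \pi(u,z)=\bigl(u,(z_{1,P_1(u)},\dots,z_{j,P_j(u)})\bigr).
\]
Let $X=\Cay(U\times W,S)$, where $S$ consists of the vectors of the following two kinds:
\begin{itemize}
\item $(0,s)$, where $s\ne0$ and $s_{i,P}$ depends only on $i$;
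\item $(t,s)$, where $t\in T$ and $s_{i,P}=1$ whenever $P+t=P$.
\end{itemize}
Let $\Gamma$ consist of the maps
\[
    (u,z)\longmapsto(u,z+\varphi(u)),
\]
where $\varphi:U\to W$ is affine and each coordinate $\varphi_{i,P}$ vanishes on $P$.  These maps are affine, form a group, and square to the identity.  The linear part of such a map sends $(t,s)$ to $(t,s+\varphi(t)+\varphi(0))$.  If $P+t=P$, then $\varphi_{i,P}(t)+\varphi_{i,P}(0)=0$.  Hence the linear part preserves $S$, and $\Gamma$ acts on $X$ by automorphisms.

Every element of $\Gamma$ preserves $\pi$.  If $u\notin P$, there is an affine function that vanishes on $P$ and equals $1$ at $u$.  So $\Gamma$ can change the coordinates of $(u,z)$ that $\pi$ discards in any way we choose.  The orbits of $\Gamma$ are therefore exactly the preimages of points under $\pi$.

It remains to compare edges.  The generators of the first kind give exactly the edges of type (i).  Let $t\in T$ and $u'=u+t$.  If $u$ and $u'$ lie in the same part $P\in\PP_i$, then $P+t=P$, so each generator $(t,s)$ changes $z_{i,P}$.  If they lie in different parts, then $P'=P_i(u')$ satisfies $P'+t\ne P'$, so $s_{i,P'}$ may be chosen freely.  Thus the generators of the second kind give exactly the edges of type (ii).  It follows that $X/\Gamma\cong Y$.
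\end{proof}

\section{Three families of quotients}

The first family supplies an odd chromatic number.

\begin{lemma}\label{lem:near-four}
For every $n\ge1$ there is a graph $Y=Y(U,T;\PP)$, defined by a single partition, with $\chi_c(Y)=4+2/n$.
\end{lemma}

\begin{proof}
Let $U=\F_2^{2n}$, and let $T$ consist of the unit vectors and the all-ones vector $\one$.  Let $\PP$ consist of the singletons $\{0\}$ and $\{\one\}$ and the pairs $\{u,u+\one\}$ with $u\notin\{0,\one\}$.  The cut edges are the edges of the hypercube together with the edge from $0$ to $\one$.

A shortest hypercube path from $0$ to $\one$, closed up by this last edge, is a cycle of $2n+1$ cut edges.  The fibres over it contain $4n+2$ vertices, of which at most $n$ are pairwise non-adjacent.  By \eqref{eq:ratio}, $\chi_c(Y)\ge(4n+2)/n$.

For the upper bound, let $|u|$ be the number of ones in $u$.  For a function $\sigma:U\to\{0,1\}$ to be chosen, put
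\[
    c(u,w)=n|u|+(2n+1)\bigl(w+\sigma(u)\bigr)\in\Z/(4n+2)\Z.
\]
We check that adjacent vertices receive colours at distance at least $n$.  Within a fibre the distance is $2n+1$.  Across a cut edge, $|u|$ changes by $\pm1$ or $\pm2n$, so $c$ changes by $\pm n$ modulo $2n+1$.  The distance is then $n$ or $n+1$, whatever $\sigma$ is.

The other edges lie over the pairs $\{u,u+\one\}$ of $\PP$.  The two such edges over a given pair have the same colour difference, and changing $\sigma(u)$ shifts this difference by $2n+1$, which is half the circle.  So one of the two values of $\sigma(u)$ gives distance at least $n$.  The pairs are disjoint, so these choices can be made independently.  Hence $Y\to K_{(4n+2)/n}$.
\end{proof}

\begin{lemma}\label{lem:integers}
For every integer $k\ge4$ there is an affine quotient with circular chromatic number $k$.
\end{lemma}

\begin{proof}
Given $Y=Y(U,T;\PP)$, define $Y'=Y(U',T';\PP')$ by
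\[
    U'=\F_2\times U,\qquad
    T'=(\{0\}\times T)\cup(\{1\}\times U),\qquad
    \PP'=\{\{0\}\times P:P\in\PP\}\cup\{\{1\}\times U\}.
\]
The fibres over $\{0\}\times U$ induce a copy of $Y$.  The fibres over $\{1\}\times U$ induce a graph with at least one edge, and this graph is bipartite because all its edges change $w$.  These two subgraphs are completely joined.  Thus $\chi(Y')=\chi(Y)+2$.

We claim that $\chi_c(Y')=\chi(Y')$.  The graph $Y'$ contains the join of $Y$ with an edge $xx'$, and this join also has chromatic number $\chi(Y')$.  In a circular $r$-colouring of the join with $c(x)=0$, all other colours lie in $[1,r-1]$.  Rounding down gives a proper colouring with at most $\lfloor r\rfloor$ colours.  So $r\ge\chi(Y')$, as claimed.

Taking $U=\{0\}$ and $T=\varnothing$ gives $Y=K_2$, and repeating the operation $Y\mapsto Y'$ gives the values $4,6,8,\dots$.  Lemma~\ref{lem:near-four} with $n=2$ gives the value $5$, and repeating the operation gives $7,9,11,\dots$.  All these graphs are affine quotients by Lemma~\ref{lem:partition}.
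\end{proof}

The last family uses the fact that four-colourable graphs have order dimension at most four; see Agnarsson, Felsner and Trotter \cite{AFT}.  We need it in the following form.

\begin{lemma}\label{lem:orders}
If $H$ is four-colourable, there are four linear orders on $V(H)$ such that, for each edge $e$ and each vertex $a\notin e$, some order places $a$ before both ends of $e$.
\end{lemma}

\begin{proof}
Fix a linear order on each colour class $V_1,\dots,V_4$, and let $\overline V_i$ denote $V_i$ in reverse.  Take the four concatenations
\[
    V_1\overline V_2\overline V_3\overline V_4,\qquad
    V_2\overline V_1\overline V_4\overline V_3,\qquad
    V_3\overline V_4\overline V_1\overline V_2,\qquad
    V_4\overline V_3\overline V_2\overline V_1.
\]
Let $e$ join $x\in V_i$ to $y\in V_l$.  If $a$ lies in neither class, use the order that begins with the class of $a$.  Otherwise we may assume that $a\in V_i$.  If $a$ precedes $x$ in $V_i$, use the order that begins with $V_i$.  If not, consider the two orders that begin with neither $V_i$ nor $V_l$.  By inspection, one of them places $\overline V_i$ before $\overline V_l$, and we use that one.
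\end{proof}

\begin{lemma}\label{lem:rationals}
For every rational $r\ge32$ there is an affine quotient with circular chromatic number $r$.
\end{lemma}

\begin{proof}
Write $r=2^j\rho$ with $j\ge4$ and $2\le\rho=p/q<4$.  The graph $H=K_{p/q}$ is four-colourable.  Choose $j$ linear orders on $V(H)$, including the four from Lemma~\ref{lem:orders}.  Let $U$ be the space of all subsets of $V(H)$, and let $T=E(H)$.  Let $\PP_i$ classify the nonempty sets by their first element in the $i$th order, with $\{\varnothing\}$ as one further part.  Each part is obtained by fixing some coordinates, so it is an affine subspace.  By Lemma~\ref{lem:partition}, $Y=Y(U,T;\PP_1,\dots,\PP_j)$ is an affine quotient.

For each edge $xy$ of $H$, the edge between $\{x\}$ and $\{y\}$ is cut.  The fibres over the singletons therefore contain $2^jp$ vertices, of which at most $q$ are pairwise non-adjacent.  By \eqref{eq:ratio}, $\chi_c(Y)\ge r$.

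For the upper bound, identify $V(H)$ with $\{0,\dots,p-1\}$ and define $\theta:U\to[0,\rho)$ by
\[
    \theta(\varnothing)=0,\qquad
    \theta(\{x\})=x/q,\qquad
    \theta(A)=\rho/2\quad\text{if }|A|\ge2.
\]
Fix a bijection $\nu:\F_2^j\to\{0,\dots,2^j-1\}$, and put
\[
    c(A,w)=\theta(A)+\rho\,\nu(w)\in\R/r\Z.
\]
Let $(A,w)$ be adjacent to $(A',w')$.  If $A=A'$, their colours are at distance at least $\rho$.  Otherwise $A'=A+e$ for an edge $e=\{x,y\}$ of $H$.

Suppose first that $A\subseteq e$.  Then $A$ and $A'$ are either $\{x\}$ and $\{y\}$, or $\varnothing$ and $e$, in some order.  In both cases $\theta(A)-\theta(A')$ is at distance at least $1$ from $\rho\Z$.  So the two colours are at distance at least $1$.

Now suppose that there is some $a\in A\setminus e$.  In an order that places $a$ before $x$ and $y$, the sets $A$ and $A'$ have the same first element.  Hence $w\ne w'$.  The two sets are distinct and both contain $a$, so one of them has at least two elements, and $|\theta(A)-\theta(A')|\le\rho/2$.  The colours are therefore at distance at least $\rho-\rho/2\ge1$.

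Thus $c$ is a circular $r$-colouring, and $\chi_c(Y)=r$.
\end{proof}

\section{Completion of the proof}

Part (a) of Theorem~\ref{thm:circular} follows from Lemma~\ref{lem:matching} and Corollary~\ref{cor:gap}.  By Lemmas~\ref{lem:partition}, \ref{lem:near-four}, \ref{lem:integers} and~\ref{lem:rationals}, each number listed in part (b) is the circular chromatic number of an affine quotient.  Corollary~\ref{cor:transfer} then gives the required $(0,2)$-graph.

For Theorem~\ref{thm:main}, the graphs $K_1$ and $K_2$ cover $k=1$ and $k=2$.  For $k\ge4$, part (b) gives a finite $(0,2)$-graph with circular chromatic number $k$, and hence with chromatic number $k$.  A three-chromatic graph is non-bipartite and has circular chromatic number at most $3$, so part (a) excludes $k=3$.

\begin{corollary}
No finite $(0,2)$-graph has circular chromatic number in the interval $(2,4)$, and no larger interval has this property.  The values $2$ and $4$ are attained, and $4$ is a limit point of the attained values.
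\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:circular}, noting that $\chi_c(K_2)=2$ and that $4+2/n\to4$.
\end{proof}

Theorem~\ref{thm:main} is a complete classification, but Theorem~\ref{thm:circular} is not.  It is natural to ask whether every rational $r\ge4$ is the circular chromatic number of a finite $(0,2)$-graph.  We have not settled this for the rationals between $4$ and $32$ that are neither integers nor of the form $4+2/n$.

\end{document}
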